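# Porous medium systems with small cross-diffusion: a short existence proof by exponentials of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and regularity theorem of Alasio, Bruna, Fagioli and Schulz for porous medium systems with small cross-diffusion and nonlocal drifts. We look for densities that are exponentials of polynomials, solve the resulting ordinary differential equation, and let the degree tend to infinity. The proof needs no regularising term, time discretisation, fixed-point construction, or elliptic or parabolic theory. It gives existence under a smallness condition that is optimal and independent of the domain, the final time and the drifts. The original statement needs three corrections, and we show by counterexamples that each is necessary.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $T>0$ and $Q=(0,T)\times\Omega$. For $u=(u_1,\dots,u_M)$ consider

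$$
\partial_tu_i=\operatorname{div}(u_i\,v_i[u])\ \text{ in }Q,\qquad u_i\,v_i[u]\cdot\nu=0\ \text{ on }\partial\Omega,\qquad u_i(0)=u_{i,0}\ge0, \tag{1}
$$

where

$$
v_i[u]=\nabla u_i+b_i[u],\qquad b_i[u]=\nabla V_i+\nabla W_i*u_i+\delta F_i(t,x,u,\nabla u).
$$

The convolution is over $\Omega$. We assume that

$$
F_i(t,x,z,p)=G_i^0(t,x,z)+\sum_jG^1_{ij}(t,x,z)p_j,
$$

that $G^0_i,G^1_{ij}$ are bounded and continuous on $\bar Q\times\mathbb R^M$, that $\nabla V_i$ and $\nabla W_i$ are continuous on $\bar Q$ and $\mathbb R^d$ respectively, and that

$$
|F_i(t,x,z,p)|\le C_F(1+|p|),\qquad \sup|\nabla V_i|+\sup|\nabla W_i|\le C_L. \tag{2}
$$

Here $|p|^2=\sum_j|p_j|^2$. These assumptions follow from those of [1], where the domain and the coefficients are $C^2$ and the $W_i$ are radial. (The matrix norm is not specified in [1]. Another choice only rescales $C_F$.)

Put $r=2d+2$, $Y=W^{1,r}(\Omega)$, $X=L^r(0,T;Y)$ and $X'=L^{r'}(0,T;Y')$. Since $r>d$, we have $L^1(\Omega)\subset Y'$. Write

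$$
m_i=\int_\Omega u_{i,0},\qquad H_i=\int_\Omega u_{i,0}\log u_{i,0}.
$$

As in [1], a *weak solution* consists of nonnegative functions $u_i\in L^2(0,T;H^1(\Omega))\cap C([0,T];Y')$ such that $\partial_tu_i\in X'$, $u_i(0)=u_{i,0}$, $\int_\Omega u_i(t)=m_i$ for a.e. $t$, and

$$
\langle\partial_tu_i,\phi\rangle_{X'\times X}+\int_Qu_i\,v_i[u]\cdot\nabla\phi=0\qquad\text{for all }\phi\in C^1(\bar Q). \tag{3}
$$

We use the Poincaré and Gagliardo–Nirenberg inequalities in the following forms. Here $C_P$ is the Poincaré constant, $\gamma=\gamma(\Omega)$ and $q=2+2/d$:

$$
\|f\|_{H^1}^2\le\frac1{|\Omega|}\Big(\int_\Omega f\Big)^2+(1+C_P)\|\nabla f\|_{L^2}^2,\qquad
\|f\|_{L^q}^q\le\gamma^q\|f\|_{L^1}^{2/d}\|f\|_{H^1}^2. \tag{4}
$$

The constant $C_\Omega$ of [1] is

$$
C_\Omega=\max\Big\{2(1+C_P),\ \frac{2T}{|\Omega|}+(1+C_P)\Big(\frac{4|\Omega|}e+8|Q|C_L^2\Big)\Big\}.
$$

### Statement

**Theorem.** Let $u_{i,0}\ge0$ with $H_i<\infty$, and suppose that

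$$
\sigma:=\sqrt M\,|\delta|\,C_F<1.
$$

Then (1) has a weak solution such that, for every $i$,

$$
\|u_i\|^2_{L^2(0,T;H^1)}\le C_*K,\qquad \|\partial_tu_i\|_{X'}\le2\gamma\,C_*K, \tag{5}
$$

where

$$
K=\max_j\,(1+m_j^2+H_j^+),\qquad C_*=\frac{3+6|\Omega|^2\delta^2C_F^2C_\Omega}{4(1-\sigma)^2}\,C_\Omega .
$$

In particular, suppose that $\alpha\delta^2C_F^2C_\Omega<1$ with $\alpha=\max\{50M,25|\Omega|^2\}$. Then $\sigma<1$ and

$$
C_*\le C_\Omega\le C:=C_\Omega(1-\delta^2C_F^2C_\Omega)^{-1}.
$$

The last case gives Theorem 1 of [1], with its constant $C$. That theorem concerns data in $L^s(\Omega)$ with $s>1$, which have $H_i<\infty$, and it leaves $\alpha$ unspecified. Our statement departs from the printed one in three respects.

1. The positive part $H_j^+$ replaces $H_j$.
2. The right side of (5) involves the data of all species, whereas [1] prints only those of species $i$.
3. The constant $\alpha$ depends on $M$, a dependence not displayed in [1].

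Section 3 shows that the theorem is false if any one of these changes is omitted. It also shows that the condition $\sigma<1$ cannot be weakened, for any $M$. That section is not used in the proof.

### Previous proofs

The existence proofs for such systems rest on the identity

$$
\frac d{dt}\int u_i\log u_i=-\int\nabla u_i\cdot v_i[u].
$$

The work lies in constructing nonnegative approximate solutions that retain it.

The only proof of this particular theorem that I know is the one in [1]. The shortest previously available alternative appears to be an adaptation of the entropy-variable method of Jüngel [10]. Its general theorem requires a bounded range of densities and does not apply directly. However, Jüngel, Portisch and Zurek [11, §3 and Appendix B] use the method for a close relative of (1), with constant coefficients and added linear diffusion. Braukhoff, Perugia and Stocker [4] give a version of the method without time steps. Di Francesco, Esposito and Fagioli [7] treat related systems by a semi-implicit optimal transport scheme.

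| Proof | Approximation | Solvability of the approximate problem | Passage to the limit |
|---|---|---|---|
| [1] | frozen and mollified coupling, viscosity, smoothed data | classical parabolic theory, $L^\infty$ and second-derivative bounds, uniqueness by duality, div–curl lemma, Leray–Schauder | three limits, Aubin–Lions |
| Method of [10, 11] | implicit Euler, higher-order elliptic term | linear elliptic problem, Leray–Schauder | two parameters, discrete Aubin–Lions |
| Method of [4] | space-time Galerkin, space-time elliptic term | Leray–Schauder | two limits, div–curl lemma |
| This paper | Galerkin | an ODE | one limit, Arzelà–Ascoli and Rellich |

### What is new

We use the substitution $u_i=e^{w_i}$, as in [10, 11]. The entropy identity gives no uniform control of $w_i$, and for this reason [4, 10, 11] add a regularising term. Our observation is that no such term is needed when $w_i$ is a polynomial of fixed degree: *mass and entropy already bound its coefficients*. The plain Galerkin ODE therefore has a global solution, and a single limit finishes the proof. The optimal threshold and the counterexamples also appear to be new.

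The ansatz itself is known. It is the exponential moment closure of Levermore [12] and the exponential-family projection of Brigo and Pistone [6]. Egger [8] showed that Galerkin methods in entropy variables inherit the entropy identity, and left convergence aside. Related fully discrete schemes appear in [3, 13]. Lemma 1 is in the spirit of standard facts about exponential families [2], and the compactness argument in Step 3 goes back to Hopf [9]. No result from these works is assumed.

## 2. Proof of the theorem

Besides (4) and basic functional analysis, we use the theorems of Peano, Arzelà–Ascoli and Rellich, and the density of polynomials in $C(\bar\Omega)$, $L^2(\Omega)$ and $Y$.

Let $P_n$ be the space of real polynomials on $\mathbb R^d$ of degree at most $n$. For $f\ge0$ put

$$
E(f)=\int_\Omega\big(f\log f+e^{-1}\big).
$$

The integrand is nonnegative.

### Step 1. Mass and entropy control the exponent

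**Lemma 1.** For $m>0$ and $c<\infty$, the set $\{w\in P_n:\ \int_\Omega e^w=m,\ E(e^w)\le c\}$ is bounded in $P_n$.

*Proof.* Otherwise it contains a sequence with $\|w_k\|\to\infty$ and $w_k/\|w_k\|\to\omega\ne0$ in $P_n$. A nonzero polynomial vanishes only on a null set, so $|w_k|\to\infty$ a.e. For $L>0$, split $\Omega$ into the sets where $w_k<-L$, $|w_k|\le L$ and $w_k>L$. This gives

$$
m\le e^{-L}|\Omega|+e^L\,\big|\{x\in\Omega:|w_k|\le L\}\big|+c/L .
$$

Letting $k\to\infty$ and then $L\to\infty$ yields $m\le0$, a contradiction. ∎

### Step 2. The ordinary differential equation

Define the following constants, which depend continuously on the numbers $m_j$ and $E(u_{j,0})$:

$$
B_i=|Q|^{1/2}\big(C_L\max\{1,m_i\}+|\delta|C_F\big),\qquad a_i=E(u_{i,0})^{1/2}+B_i,
$$

$$
R_i=a_i+\frac{\sigma}{1-\sigma}\max_ja_j,\qquad N_i=\Big(\frac{Tm_i^2}{|\Omega|}+(1+C_P)R_i^2\Big)^{1/2}.
$$

**Lemma 2.** Suppose that $\log u_{i,0}\in P_n$ for all $i$. Then there are $w_i\in C^1([0,T];P_n)$ such that the functions $u_i=e^{w_i}$ satisfy $u_i(0)=u_{i,0}$ and

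$$
\int_\Omega\partial_tu_i\,\phi=-\int_\Omega u_i\,v_i[u]\cdot\nabla\phi\qquad\text{for all }\phi\in P_n,\ t\in[0,T]. \tag{6}
$$

Moreover,

$$
\int_\Omega u_i(t)=m_i,\qquad\|u_i\|_{L^2(0,T;H^1)}\le N_i,\qquad\|v_i[u]\|_{L^2(Q)}\le2N_i. \tag{7}
$$

*Proof.* Write $w_i=\sum_lc_{il}(t)\phi_l$ in a basis of $P_n$. For $\phi=\phi_k$, the left side of (6) is

$$
\sum_l\Big(\int_\Omega e^{w_i}\phi_k\phi_l\Big)\dot c_{il}.
$$

This Gram matrix is positive definite. So (6) is an ODE $\dot c=f(t,c)$, with $f$ defined and continuous for all $t\in[0,T]$ and all $c$. By Peano's theorem it has a maximal solution, which either exists on $[0,T]$ or is unbounded.

Taking $\phi=1$ shows that the mass $m_i>0$ is conserved. Next take $\phi=w_i(t)+1$. Since $u_i\nabla w_i=\nabla u_i$,

$$
\frac d{dt}E(u_i)+\int_\Omega|\nabla u_i|^2=-\int_\Omega\nabla u_i\cdot b_i[u]. \tag{8}
$$

Fix $t$ in the interval of existence. Let $D_i$ and $\beta_i$ be the norms of $\nabla u_i$ and $b_i[u]$ in $L^2((0,t)\times\Omega)$. Then (8) and (2) give

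$$
E(u_i(t))+D_i^2\le E(u_{i,0})+D_i\beta_i,\qquad \beta_i\le B_i+\sigma\max_jD_j .
$$

As $E\ge0$, it follows that

$$
D_i\le E(u_{i,0})^{1/2}+\beta_i\le a_i+\sigma\max_jD_j .
$$

Hence $\max_jD_j\le(1-\sigma)^{-1}\max_ja_j$, and therefore

$$
D_i\le R_i,\qquad\beta_i\le R_i,\qquad E(u_i(t))\le E(u_{i,0})+R_i^2.
$$

By Lemma 1, each $w_i(t)$ stays bounded, so the solution exists on $[0,T]$. Taking $t=T$ and using the first inequality in (4) gives (7). ∎

The bounds (7) also control the flux. Integrating the second inequality in (4) over time gives $\|u_i\|_{L^q(Q)}\le\gamma\max\{m_i,N_i\}$. Since $1/q+1/2=1/r'$, every nonnegative $u$ satisfying (7) obeys

$$
\|u_i\,v_i[u]\|_{L^{r'}(Q)}\le2\gamma N_i\max\{m_i,N_i\}. \tag{9}
$$

### Step 3. Compactness

Now take general data. There are exponentials of polynomials $u^n_{i,0}$ with

$$
u_{i,0}^n\to u_{i,0}\ \text{ in }L^1(\Omega),\qquad E(u^n_{i,0})\to E(u_{i,0}).
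$$

Indeed, the truncations $\min\{k,\max\{u_{i,0},1/k\}\}$ converge in both senses, by dominated convergence. The logarithm of each truncation is bounded. It is therefore an a.e. limit of polynomials that are uniformly bounded on $\Omega$, and dominated convergence applies again.

Apply Lemma 2 to the data $u^n_{i,0}$, with a sufficiently large degree that is at least $n$. Call the solution $u^n$. Its constants in (7) and (9) converge to those of the given data. For every polynomial $\phi$ and all $n\ge\deg\phi$,

$$
\int_\Omega u_i^n(t)\,\phi=\int_\Omega u^n_{i,0}\,\phi-\int_0^t\!\!\int_\Omega u_i^n\,v_i[u^n]\cdot\nabla\phi. \tag{10}
$$

By (9) and Hölder's inequality, these functions of $t$ are uniformly bounded and equicontinuous.

Let $\Pi_k$ be the orthogonal projection of $L^2(\Omega)$ onto $P_k$. By Arzelà–Ascoli, the sequence $(\Pi_ku_i^n)_n$ is relatively compact in $L^2(Q)$ for each $k$. The projections converge to the identity uniformly on compact subsets of $L^2(\Omega)$. By Rellich's theorem, the unit ball of $H^1(\Omega)$ is such a subset. Hence there are numbers $\varepsilon_k\to0$ with

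$$
\|u_i^n-\Pi_ku_i^n\|_{L^2(Q)}\le\varepsilon_k\|u_i^n\|_{L^2(0,T;H^1)}\qquad\text{for all }n.
$$

So $(u_i^n)_n$ is totally bounded in $L^2(Q)$. Along a subsequence, $u^n\to u\ge0$ in $L^2(Q)$, a.e. in $Q$, and in $L^2(\Omega)$ for a.e. $t$. Also $\nabla u^n\rightharpoonup\nabla u$ in $L^2(Q)$.

### Step 4. The limit is a weak solution

For $\psi\in L^2(Q)^d$, dominated convergence gives

$$
G^1_{ij}(t,x,u^n)^{\mathsf T}\psi\to G^1_{ij}(t,x,u)^{\mathsf T}\psi\quad\text{in }L^2(Q).
$$

The terms $G_i^0(t,x,u^n)$ and $\nabla W_i*u_i^n$ also converge strongly in $L^2(Q)$. Therefore $v_i[u^n]\rightharpoonup v_i[u]$ in $L^2(Q)$. In particular $u$ satisfies (7), with the mass identity for a.e. $t$, and hence (9).

The last integral in (10) pairs a strongly convergent sequence with a weakly convergent one. Thus, for a.e. $t$ and every polynomial $\phi$,

$$
\int_\Omega u_i(t)\,\phi=\int_\Omega u_{i,0}\,\phi+\int_0^t\langle\ell_i(s),\phi\rangle\,ds,
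\qquad\langle\ell_i,\phi\rangle:=-\int_\Omega u_i\,v_i[u]\cdot\nabla\phi .
$$

By (9), $\ell_i\in X'$. Polynomials are dense in $Y$, so $u_i(t)=u_{i,0}+\int_0^t\ell_i$ in $Y'$ for a.e. $t$. The right side is a representative of $u_i$ in $C([0,T];Y')$, with initial value $u_{i,0}$ and derivative $\partial_tu_i=\ell_i$. This proves (3), for all $\phi\in X$. So $u$ is a weak solution, and

$$
\|u_i\|_{L^2(0,T;H^1)}\le N_i,\qquad\|\partial_tu_i\|_{X'}\le2\gamma N_i\max\{m_i,N_i\}. \tag{11}
$$

### Step 5. The constants of [1]

It remains to put (11) in the form (5). Let $A_j^2=Tm_j^2/|\Omega|+(1+C_P)a_j^2$ with $A_j\ge0$. The triangle inequality in $\mathbb R^2$ gives $N_i\le(1-\sigma)^{-1}\max_jA_j$. Applying $(x+y+z)^2\le\frac32x^2+6y^2+6z^2$ to the three terms of $a_j$ gives

$$
\begin{aligned}
A_j^2\le{}&\tfrac32(1+C_P)H_j^+
+\Big[\frac T{|\Omega|}+(1+C_P)\Big(\frac{3|\Omega|}{2e}+6|Q|C_L^2\Big)\Big](1+m_j^2)\\
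&+6(1+C_P)|Q|\delta^2C_F^2\\
\le{}&\tfrac34C_\Omega K+\tfrac32|\Omega|^2\delta^2C_F^2C_\Omega^2 .
\end{aligned}
$$

For the last term we used $1+C_P\le C_\Omega/2$ and $|Q|\le|\Omega|^2C_\Omega/2$. Since $K\ge1$, we get $N_i^2\le C_*K$. Also $m_i^2\le K\le C_*K$, so (11) implies (5).

Finally, suppose that $\alpha\delta^2C_F^2C_\Omega<1$ with the stated $\alpha$. Since $C_\Omega\ge2$, we have $\sigma<1/10$. Hence

$$
\frac{C_*}{C_\Omega}\le\frac{3+6/25}{4\,(9/10)^2}=1.
$$

This completes the proof. ∎

**Remark.** For existence, the condition $\sigma<1$ can be replaced by

$$
\sum_ip_i\cdot\Big(p_i+\delta\sum_jG^1_{ij}p_j\Big)\ge\lambda|p|^2\qquad\text{for some }\lambda>0.
$$

Summing (8) over $i$ then gives

$$
\sum_iE(u_i(t))+\lambda\sum_iD_i^2\le\sum_iE(u_{i,0})+\sum_iB_iD_i .
$$

This bounds the entropies and the $D_i$, and Steps 2–4 go through with different constants. For the model $F_1=p_2$, $F_2=p_1$ simulated in [1], we obtain existence in the whole range $|\delta|<1$ anticipated there.

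## 3. The three corrections are necessary

The coefficients and data below satisfy the assumptions of [1].

### 3.1. The positive part

Take $|\Omega|>e^2$ and $u_{i,0}=1/|\Omega|$ for all $i$. Then $1+m_i^2+H_i=2-\log|\Omega|<0$. No positive multiple of this number bounds a norm.

In the next two examples $\Omega=(-\pi,\pi)$. For any weak solution, the flux $J_i=u_iv_i[u]$ lies in $L^1(0,T;L^2)$, because $H^1\subset L^\infty$. Testing (3) with primitives shows that $U_i(t,x)=\int_{-\pi}^xu_i(t,y)\,dy$ satisfies

$$
U_i\in W^{1,1}(0,T;L^2(\Omega)),\qquad\partial_tU_i=J_i. \tag{12}
$$

### 3.2. Both estimates must involve the other species

Fix any $\delta>0$. Take $M=2$ and

$$
F_1=p_2,\qquad F_2=0,\qquad V_1=V_2=W_1=0,\qquad W_2(x)=-\pi^{-1}\cos x,
$$

$$
u_{1,0}=1,\qquad u_{2,0}=\rho:=\Lambda(1-\cos x).
$$

**Claim.** For any choice of weak solutions, $\|u_1\|_{L^2(Q)}$ and $\|\partial_tu_1\|_{X'}$ tend to infinity as $\Lambda\to\infty$, although $u_{1,0}$ and all coefficients are fixed.

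*Proof.* We have $\rho+W_2*\rho=\Lambda$, so $\rho$ has zero flux. The function $Z=\int_{-\pi}^x(u_2-\rho)$ vanishes at $x=\pm\pi$ and at $t=0$. By (12) and integration by parts,

$$
\frac d{dt}\int Z^2=-\int(u_2^2-\rho^2)(u_2-\rho)-\int Z^2\,(W_2''*u_2)+2\int\rho Z\,(W_2''*Z)\le c_\Lambda\int Z^2 .
$$

Gronwall's lemma gives $u_2=\rho$.

Now let $Z=\int_{-\pi}^x(u_1-1)$. It also vanishes at $x=\pm\pi$ and at $t=0$. Moreover $|Z|\le2\pi$ and

$$
\partial_tZ=\tfrac12\partial_x(u_1^2-1)+\delta\Lambda\,u_1\sin x .
$$

Multiplying by $Z$ and integrating gives $\int_Q(u_1+1)(u_1-1)^2=O(\Lambda)$. Hence $\int_Qu_1^2=O(\Lambda^{2/3})$. Multiplying instead by $\sin x$ then gives

$$
\int_Qu_1\sin^2x=O(\Lambda^{-1/3})\longrightarrow0. \tag{13}
$$

Suppose that $u_1$ stays bounded in $L^2(Q)$ along a sequence $\Lambda\to\infty$. A weak limit is nonnegative and has integral $2\pi T$, but it vanishes a.e. by (13). This is impossible.

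Suppose that $\partial_tu_1$ stays bounded in $X'$ along such a sequence. Then the nonnegative functions $t\mapsto\langle u_1(t),\sin^2x\rangle$ are equicontinuous and equal $\pi$ at $t=0$. This also contradicts (13). ∎

### 3.3. The condition $\sigma<1$ is optimal for every $M$

Let $M\delta^2C_F^2\ge1$. Choose $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. Set

$$
V_i=W_i=0,\qquad F_i=-\frac{\chi(z_i)}{\delta M}\sum_jp_j,\qquad u_{i,0}=\mathbf 1_{(0,\pi)}.
$$

Then $|F_i|\le C_F|p|$.

**Claim.** There is no weak solution.

*Proof.* Suppose there is one. Its fluxes are $J_i=u_i\partial_xu_i-g(u_i)h$, where $g(s)=s\chi(s)$ is bounded and Lipschitz and $h=M^{-1}\sum_j\partial_xu_j\in L^2(Q)$.

We first show that $J_i\in L^2(Q)$, using the following result [5, Théorème 3.6]. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space $\mathcal H$. If $U\in W^{1,1}(0,T;\mathcal H)$ solves $U'+\partial\Phi(U)\ni f$ a.e., with $f\in L^2(0,T;\mathcal H)$ and $\Phi(U(0))<\infty$, then $U'\in L^2(0,T;\mathcal H)$.

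Take $\mathcal H=L^2(\Omega)$. Let $\Phi(U)=\frac16\int|\partial_xU|^3$ if $U\in W^{1,3}$, $U(-\pi)=0$ and $U(\pi)=\pi$, and let $\Phi=+\infty$ otherwise. By (12), the result applies to $U_i$ with $f=-g(u_i)h$.

Thus $J_i\in L^2(Q)$ and $\partial_tu_i\in L^2(0,T;(H^1)')$. We may therefore test with Lipschitz functions of $u_i$ or of $y=u_i-u_j$ and use the usual chain rule. We have

$$
J_i-J_j=u_i\partial_xy+y\,\partial_xu_j-\big(g(u_i)-g(u_j)\big)h .
$$

Define $\eta_\varepsilon$ by $\eta_\varepsilon(0)=0$ and $\eta_\varepsilon'(s)=\max\{-1,\min\{1,s/\varepsilon\}\}$. Testing with $\eta_\varepsilon'(y)$ gives

$$
\int_\Omega\eta_\varepsilon(y(t))\le\int_{Q\cap\{0<|y|<\varepsilon\}}\big(|\partial_xu_j|+\operatorname{Lip}(g)|h|\big)\,|\partial_xy|\longrightarrow0\qquad(\varepsilon\to0).
$$

So all the $u_i$ equal one function $u$, whose flux is $u(1-\chi(u))\partial_xu$. Testing with $(u-1)^+$ gives $u\le1$. The flux therefore vanishes, and $u(t)=\mathbf 1_{(0,\pi)}\notin H^1(\Omega)$ for all $t$. This is a contradiction. ∎

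On this interval, a condition $\alpha\delta^2C_F^2C_\Omega<1$ can therefore guarantee existence only if $\alpha C_\Omega\ge M$. Since $C_\Omega$ does not depend on $M$, the constant $\alpha$ must. Every such condition implies $\sigma<1$, and so is covered by our theorem.

## References

1. L. Alasio, M. Bruna, S. Fagioli, S. Schulz, *Existence and regularity for a system of porous medium equations with small cross-diffusion and nonlocal drifts*, Nonlinear Anal. 223 (2022), 113064. Statements are quoted from the preprint arXiv:2105.14037.
2. O. Barndorff-Nielsen, *Information and Exponential Families in Statistical Theory*, Wiley, 1978.
3. A. Berrens, R. Eymard, *Convergence of a Control Volume Finite Element scheme for a cross-diffusion system modeling ion transport*, arXiv:2603.12809.
4. M. Braukhoff, I. Perugia, P. Stocker, *An entropy structure preserving space-time formulation for cross-diffusion systems: analysis and Galerkin discretization*, arXiv:2006.13069.
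5. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
6. D. Brigo, G. Pistone, *Projecting the Fokker–Planck equation onto a finite dimensional exponential family*, preprint, 1996; arXiv:0901.1308.
7. M. Di Francesco, A. Esposito, S. Fagioli, *Nonlinear degenerate cross-diffusion systems with nonlocal interaction*, Nonlinear Anal. 169 (2018), 94–117.
8. H. Egger, *Structure preserving approximation of dissipative evolution problems*, arXiv:1804.08648.
9. E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. 4 (1951), 213–231.
10. A. Jüngel, *The boundedness-by-entropy method for cross-diffusion systems*, Nonlinearity 28 (2015), 1963–2001.
11. A. Jüngel, S. Portisch, A. Zurek, *Nonlocal cross-diffusion systems for multi-species populations and networks*, Nonlinear Anal. 219 (2022), 112800.
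12. C. D. Levermore, *Moment closure hierarchies for kinetic theories*, J. Stat. Phys. 83 (1996), 1021–1065.
13. A. Vijaywargiya, G. Fu, *Two finite element approaches for the porous medium equation that are positivity preserving and energy stable*, arXiv:2303.14216.
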